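\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{{\cal N}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tW}{\widetilde W}
\newcommand{\tlt}{\tilde t}
\begin{document}

\begin{center}
{\Large\bf Very High Multiplicities in the Dual-Resonance Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the multiplicity distribution of a gas of decaying resonances with an exponential mass spectrum. The cross section $\sigma_n$ is obtained with vanishing relative error in the whole range $\ln s\ll n\ll\sqrt s$, with exact conservation of four-momentum. It was previously argued that the tail becomes faster than exponential at $n\sim\ln^2s$. We prove that it remains exponential up to $n=s^{\nu/2}$ for every $\nu<1$, and we find the slope. For the bootstrap spectrum $\ln^2s$ is the position of the peak, and KNO scaling is degenerate. The slope is also found for interacting resonances and for general Regge-type decay laws.
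\end{abstract}

\section{Introduction}

Exponential growth of the number of states with mass is common to the statistical bootstrap \cite{hag}, the dual-resonance model and string theory. Its thermodynamics has been studied for more than half a century. Much less is known about its effect on events with very high multiplicity (VHM).

This question was raised by Manjavidze, Sissakian and Torosian \cite{mst}. They argued that $\sigma_n$ falls exponentially and obeys KNO scaling \cite{kno} for $\ln s\ll n\ll\ln^2s$, and that it falls faster than exponentially at larger $n$. Their argument is a leading-order saddle-point estimate, and it postpones the effect of resonance interactions. It is reproduced in Appendix G of the review \cite{rev}, and we know of no later improvement. Here the model is solved with controlled errors, and both conclusions are changed.

We measure masses in units of $m_0$ and write $E=\sqrt s=n_{max}$ and $L=\ln E$. The assumptions are as follows.

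{\bf A}. The mass spectrum is $\rho(m)=m^\gamma e^{\beta_0m}$ for $m\ge1$. We put $\kappa=\gamma+5/2$, so that the bootstrap value used in \cite{mst} is $\kappa=0$.

{\bf B}. Resonances are produced independently, with weight $\mu(dq)=\alpha(2\pi)^{-3/2}\rho(m)\,d^4q$, where $q^2=m^2$ and the energy $\e=q_0$ is positive. In terms of the kinetic energy $u=\e-m$, after integration over angles,
\begin{equation}
\mu=\alpha\,m^{\kappa-1}e^{\beta_0m}dm\cdot\frac2{\sqrt\pi}\sqrt{u(1+u/2m)}\,du .
\label{mu}
\end{equation}
The normalization and the power of $m$ are those of the free energy of \cite{mst}.

{\bf C}. A resonance decays into $j$ hadrons with the Poisson probability $p_j(m)$ of mean $a\ln m$. In the notation of \cite{mst}, $a=2\bar n_0^R$. We assume $\kappa<a$.

{\bf D}. The total four-momentum $P=(E,{\bf 0})$ is conserved:
\begin{equation}
\sigma_n=\sum_{k\ge1}c_k\int\prod_{i=1}^k\mu(dq_i)\,\delta^4\Big(P-\sum_iq_i\Big)
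\sum_{j_1+\dots+j_k=n}\ \prod_{i=1}^kp_{j_i}(m_i),\qquad c_k=\frac1{k!}.
\label{sig}
\end{equation}

The equations solved in \cite{mst} correspond to dropping $u/2m$ in (\ref{mu}) and conserving only the energy. We call this the {\it low-temperature version}. Every result below holds for both versions. Independence and the Poisson law are relaxed in Section 6.

Several ingredients are known. For $\kappa<0$ one heavy resonance carries almost all the energy of a typical event \cite{fc}. The case $\kappa=0$ resembles the gas of long strings, whose number grows as $\ln E$ \cite{lt}. The mean multiplicity at fixed masses is $a\sum\ln m_i$, and the analogous sum over the cycles of a random permutation underlies the Erd\H os--Tur\'an law \cite{et}. Storm and Zeindler \cite{sz} obtained limit theorems and large-deviation estimates for that problem, with Ewens-type weights and with polynomial weights (see also \cite{eu}). In those works the exponent of the weights is fixed. In the VHM problem the effective exponent depends on $n$ and runs from zero to infinity, and the main task is to make the estimates uniform in it.

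Our method is Khinchin's reduction to a local limit theorem, which was applied to relativistic phase space in \cite{lm}.

\section{Asymptotic estimates}

All limits are taken along an arbitrary sequence $E\to\infty$, $n=n(E)$. The estimates are therefore uniform, and we may pass to subsequences in the proofs. We write $f\ll g$ if $f/g\to0$, $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $c\le f/g\le C$. Here $c$ and $C$ denote positive constants independent of $E$ and $n$.

The behaviour of the tail is summarized by the following statement.

\begin{theorem}\label{slope}
Let $\kappa\le0$ and $L^2\ll n\ll E$. Then
\begin{equation}
-\frac1n\ln\frac{\sigma_n}{\sigma_{tot}}\sim\ln\Big(1+\frac{t_n-\kappa}{a}\Big),
\qquad t_n=\frac{\ln(n/L^2)}{\ln(EL/n)} .
\label{main}
\end{equation}
\end{theorem}

For $n=E^\nu$ with $0<\nu<1$ we have $t_n\to\nu/(1-\nu)$, so the slope is finite. It diverges if and only if $\ln n/\ln n_{max}\to1$.

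Theorem \ref{slope} follows from a sharper result, Theorem \ref{thA}, which gives $\sigma_n$ itself. Theorem \ref{thB} does the same for $L\ll n=O(L^2)$. Together they cover the range $L\ll n\ll E$.

\section{Partition function}

Introduce the activity $z$ and the inverse temperature $\beta$, and put
\[
t=\kappa+a(z-1),\qquad b=az=a-\kappa+t,\qquad\D=\beta-\beta_0,\qquad\theta=\alpha\beta_0^{-3/2}.
\]
The grand partition function is $e^W$, where
\begin{align}
W(z,\beta)&=\sum_jz^j\int p_j(m)e^{-\beta\e}\mu(dq)
=\frac{\alpha}{\beta^{3/2}}\int_1^\infty m^{t-1}e^{-\D m}\phi(\beta m)\,dm,
\label{W}\\
\phi(w)&=\frac2{\sqrt\pi}\int_0^\infty\sqrt{v(1+v/2w)}\,e^{-v}dv .\nonumber
\end{align}
We have $\phi\ge1$ for $w>0$. For ${\rm Re}\,w\ge0$ and $|w|\ge\beta_0$ we have $\phi=1+O(1/w)$, with the corresponding bounds on derivatives. In the low-temperature version $\phi=1$, and (\ref{W}) is the free energy of \cite{mst}, where $t$ is called $\gamma'$.

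For $z>0$ and $\D>0$ let $\N=z^jp_j(m)e^{-\beta\e}\mu(dq)$. This is a measure on $(m,u,j)$ of total mass $W$. At fixed $m$ the variable $j$ is Poisson with mean $b\ln m$. For real $x,y$ put
\[
\tW=W(ze^{iy},\beta-ix)=\int e^{i(x\e+yj)}d\N,\qquad R(x,y)=W-{\rm Re}\,\tW .
\]
For bounded $\D$, formula (\ref{W}) gives $|\tW|\le CW|\beta-ix|^{-3/2}$. The function $Z=e^W-1-W$ generates the terms with $k\ge2$, and it satisfies
\begin{equation}
|Z(ze^{iy},\beta-ix)|\le CW^2|\beta-ix|^{-3}\max\{1,e^{W-R(x,y)}\}.
\label{Zb}
\end{equation}

Let $\sigma^{(1)}_n$ be the term $k=1$ of (\ref{sig}). The inversion formula is
\begin{equation}
\sigma_n=\sigma_n^{(1)}+\frac{z^{-n}}{(2\pi)^2}\int_{-\pi}^\pi dy\,e^{-iny}\int_{-\infty}^\infty dx\,
J(\beta-ix)\,Z(ze^{iy},\beta-ix),
\label{inv}
\end{equation}
where $J(\beta)=\beta^2I_1(\beta E)/2\pi E$.

To check it, recall that a Lorentz-invariant density $f(E)$ has Laplace transform $(4\pi/\beta')\int E^2K_1(\beta'E)f(E)\,dE$. Insert $f=(2\pi i)^{-1}\int JZ\,d\beta$ and use
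\[
\int_0^\infty EK_1(\beta'E)I_1(\beta E)\,dE=\frac{\beta}{\beta'(\beta'^2-\beta^2)},\qquad\beta'>{\rm Re}\,\beta .
\]
Closing the contour to the right gives $Z(\beta')$. All integrals converge absolutely by (\ref{Zb}), and uniqueness of the Laplace transform proves (\ref{inv}).

Put $J_0=(\beta_0/2\pi E)^{3/2}$. In the low-temperature version (\ref{inv}) holds with $J=e^{\beta E}$, and we put $J_0=1$. In both versions, for ${\rm Re}\,\beta\ge\beta_0$,
\begin{equation}
|J(\beta)|\le CJ_0|\beta|^{3/2}|e^{\beta E}|,\qquad J(\beta)\sim J_0e^{\beta E}\quad\text{as }\beta\to\beta_0 .
\label{J}
\end{equation}

We need two simple bounds. First, for $t\ge-1/2$,
\begin{equation}
z^n\sigma_n^{(1)}\le\sum_jz^j\sigma_j^{(1)}\le CJ_0E^{t-1}e^{\beta_0E}.
\label{one}
\end{equation}
Second, at fixed $z$ the one-resonance density weighted with $z^j$ is at most $E^Ce^{\beta_0\e}$ for $\e\le E$. Removing one integration in (\ref{sig}) by the $\delta$-function, we find
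\begin{equation}
\sum_nz^n\sigma_n\le E^Ce^{\beta E}\sum_{k\ge1}c_kW^{k-1}.
\label{cher}
\end{equation}
For $\kappa\le0$ take $z=1$ and $\D=1/E$, so that $W=O(L)$. With the term $k=1$ as a lower bound, this gives
\begin{equation}
\ln\sigma_{tot}=\beta_0E+O(L).
\label{tot}
\end{equation}

It remains to bound $R$ from below. Summation over $j$ gives
\[
R(x,y)=\int\big[1-r\cos(x\e+y'\ln m)\big]d\N,\qquad r=m^{-b(1-\cos y)},\quad y'=b\sin y .
\]
We shall use the elementary inequalities
\begin{align}
1-r\cos\varphi&\ge\max\{1-r,\ \tfrac12(1-\cos\varphi)\},\label{el}\\
\sqrt{R(x_1\pm x_2,y_1\pm y_2)}&\le\sqrt{R(x_1,y_1)}+\sqrt{R(x_2,y_2)} .\label{sub}
\end{align}
The second is the triangle inequality for $2R=\int|1-e^{i(x\e+yj)}|^2d\N$.

\begin{lemma}\label{lR}
Let $|t|\le1$, $b\asymp1$, $\D\le1/2$ and $|y|\le\pi$. Then
\[
R(x,y)\ge c\,[T(x)+R(0,y)],\qquad T(x)=\int_0^{\ln(1/\D)}e^{tv}\min(1,x^2e^{2v})\,dv .
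\]
If $e^{tv}\ge\lambda$ on an interval $I\subset[0,\ln(1/\D)]$ of length $h\ge1$, then
\[
R(0,y)\ge c\lambda h\min(1,y^2h^2).
\]
\end{lemma}

\begin{proof}
For bounded $y'$ and all real $X$,
\begin{equation}
1-\Big|\int_1^2e^{i(Xm+y'\ln m)}dm\Big|\ge c\min(1,X^2).
\label{osc}
\end{equation}
Near $X=y'=0$ this holds because the covariance matrix of $m$ and $\ln m$ is nondegenerate. For large $X$ it follows by integration by parts, and elsewhere by compactness.

Let $M=2^i\le1/\D$. On $m\in[M,2M]$, $u\in[1,2]$ the density of $\N$ is at least $cM^{t-1}$. By (\ref{el}) and (\ref{osc}) this block contributes at least $cM^t\min(1,x^2M^2)$ to $R$. Summing over blocks gives $R(x,y)\ge cT(x)$.

In the other direction, $R(x,0)\le2\int\min(1,x^2\e^2)\,d\N\le CT(x)$, since the masses above $1/\D$ contribute at most a constant times the last block. Now (\ref{sub}) gives $R(0,y)\le CR(x,y)$, which proves the first claim.

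For the second claim put $v=\ln m$, so that $R(0,y)\ge c\lambda\int_I(1-r\cos y'v)\,dv$. If $|y|\le\pi/2$, then $|y'|\asymp|y|$, and the mean of $1-\cos y'v$ over $I$ is at least $c\min(1,y^2h^2)$. If $|y|\ge\pi/2$, then $1-r\ge c$ on the upper half of $I$. In both cases we conclude by (\ref{el}).
\end{proof}

\section{Thermodynamical parameters}

The equations of state are
\begin{equation}
n=z\,\partial_zW=\int j\,d\N,\qquad E=-\partial_\beta W=\int\e\,d\N .
\label{eos}
\end{equation}
They have at most one solution, since $W$ is strictly convex in $(\ln z,\beta)$. We denote averages over $\N/W$ by $\av{\cdot}$. For $t>0$ put
\[
\ell=\ln\frac{1+t}\D,\qquad B=\frac j{b\ell},\qquad U=\frac{\D\e-tB}{\sqrt t}.
\]
The variables $U$ and $B$ diagonalize the fluctuations for small and large $t$ alike.

\begin{lemma}\label{lM}
Let $t>0$, $\D\to0$ and $t\ell\to\infty$. Then
\begin{gather}
W\sim\theta\,\Gamma(t)\D^{-t},\qquad\av\e\sim t/\D,\qquad\av j\sim b\ell,\label{m1}\\
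\av{U^2}\to1,\qquad\av{B^2}\to1,\qquad\av{UB}\to0,\qquad\av{|U|^3+B^3}\le C(1+t^{-1/2}).\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Note that $b\asymp1+t$ and $\D/t\to0$. The law of $G=\D m$ is the gamma law of shape $t$, multiplied by a factor $f\propto\phi(\beta m){\bf 1}_{m\ge1}$.

The event $G<\sqrt\D$ has gamma probability at most $p=\D^{t/2}/\Gamma(1+t)$. We have $(1+t)p\to0$: for $t\le1$ because $t\ell\to\infty$, and for $t\ge1$ because $\D\to0$. Off this event $\phi\to1$ uniformly. This proves the estimate of $W$. It also shows that $f$ is bounded and tends to $1$ uniformly off the event. Replacing $t$ by $t+1$ gives $\av m\sim t/\D$. Since the moments of $u$ are bounded, $\av\e\sim t/\D$.

Under the gamma law, $U_0=(G-t)/\sqrt t$ has mean $0$, variance $1$ and fourth moment $3+6/t$. On the exceptional event $U_0^2\le t+\D/t$. Hence
\[
\av{U_0}\to0,\qquad\av{U_0^2}\to1,\qquad\av{|U_0|^3}\le C(1+t^{-1/2}).
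\]

The gamma cumulants of $\ln G$ are the derivatives of $\ln\Gamma(t)$, so $\|\ln m-\ell\|_4\le C(t^{-1}+t^{-1/2})$. Adding the Poisson fluctuations of $j$, we get
\[
\|B-1\|_4\le C\big[(t^{-1}+t^{-1/2})/\ell+(b\ell)^{-1/2}\big].
\]
This tends to zero, even after multiplication by $\sqrt t$. Therefore $U-U_0=\D u/\sqrt t-\sqrt t\,(B-1)$ tends to zero in the $L^4$ norm, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{lS}
For $L^2\ll n\ll E$ the equations (\ref{eos}) have a solution. It satisfies the hypotheses of Lemma \ref{lM}, and
\begin{equation}
(1+t)\ell\sim L,\qquad W\asymp n/L\gg L,\qquad t\sim t_n .
\label{sol}
\end{equation}
\end{lemma}

\begin{proof}
For each $t>0$ the energy equation has one root $\D(t)$, which increases continuously to infinity with $t$. Choose $\omega\to\infty$ so slowly that $\omega\le\ln L$ and $L^2e^\omega\le n\le E/\omega^2$. Let $t_1=\omega/L$, and define $t_2$ by $\D(t_2)=1/\omega$.

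For $t\le1$ the bound $E\le C\D^{-1-t}$ gives $\D\le CE^{-1/2}$. Thus $t_2>1$, and the hypotheses of Lemma \ref{lM} hold throughout $[t_1,t_2]$. On this interval $E\sim\theta\Gamma(1+t)\D^{-1-t}$, and Stirling's formula gives $L=(1+t)(\ell+O(1))$. In particular $b\ell\asymp L$.

By (\ref{m1}), $z\partial_zW\sim b\ell W\sim b\ell\D E/t$. This is of order $L^2e^\omega/\omega$ at $t_1$, and at least $cE/\omega$ at $t_2$. It therefore equals $n$ at an intermediate point, where $W\asymp n/L$.

Finally, $\ln(tW)=t\ell+O(1+t)$, and
\[
\frac n{L^2}\asymp\frac{tW}{(1+t)\,t\ell},\qquad\frac{EL}n\asymp\frac t\D=\frac{t\,e^\ell}{1+t}.
\]
Hence $\ln(n/L^2)\sim t\ell$ and $\ln(EL/n)\sim\ell$, so $t\sim t_n$.
\end{proof}

\section{Asymptotic solutions}

\noindent{\bf A. Many heavy resonances: $L^2\ll n\ll E$.}

\begin{theorem}\label{thA}
Let $L^2\ll n\ll E$, and let $z,\beta$ solve (\ref{eos}). Then
\begin{equation}
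\sigma_n\sim J_0\,\frac{\D}{2\pi n\sqrt t}\;z^{-n}\,e^{\beta E+W(z,\beta)} .
\label{A}
\end{equation}
\end{theorem}

\begin{proof}
In (\ref{inv}) change variables by
\[
x=\frac{\xi\D}{\sqrt{tW}},\qquad y=\frac{\eta-\xi\sqrt t}{b\ell\sqrt W}.
\]
Then $x\e+yj=(\xi U+\eta B)/\sqrt W$. The Jacobian is $\D/(\sqrt t\,b\ell W)\sim\D/(n\sqrt t)$. Both $W$ and $tW$ tend to infinity. By (\ref{eos}), (\ref{m2}) and Taylor's formula, uniformly for bounded $\xi,\eta$,
\begin{equation}
\tW-W-ixE-iyn\to-(\xi^2+\eta^2)/2 .
\label{gau}
\end{equation}

We split the domain into a near region, contained in $|x|\le1$, and a far region. We shall show that $e^{-R}$ has uniformly small tails in $(\xi,\eta)$ on the near region, and that $R\gg L$ uniformly on the far region.

(i) {\it The case $t\le1$.} The near region is defined by $|y|\le1/b\ell$ and $\ln(1+x^2/\D^2)\le1/t$. Let $I$ be the interval of length $1/t$ ending at $\ln(1/\D)$. On it $e^{tv}\asymp tW$ and $v\sim\ell\asymp L$. Restricting $T$ to $I$ and applying Lemma \ref{lR} gives
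\[
T(x)\ge c\min\{tW\ln(1+x^2/\D^2),\,W\},\qquad R(0,y)\ge cW\min(1,y^2/t^2).
\]
In the far region, therefore,
\[
R\ge\frac{cW}{(t\ell)^2}\asymp\frac{\ell\,e^{t\ell}}{(t\ell)^3}\gg L .
\]
In the near region $|y'v|\le1$ on $I$, so (\ref{el}) gives $R(0,y)\ge cWy^2\ell^2$. Hence
\[
R\ge c\,tW\ln(1+\xi^2/tW)+c\,(\eta-\xi\sqrt t)^2 .
\]
The first term increases with $tW$, which tends to infinity. Thus $e^{-R}\le C(1+\xi^2)^{-1}e^{-c(\eta-\xi\sqrt t)^2}$, as required.

(ii) {\it The case $t\ge1$.} Here $t\le L$ and $W\ge c/\D$, so $E\sim tW/\D$ gives $W\ge c\sqrt{E/L}$. The near region is $|\xi|,|\eta|\le c_*\sqrt W$. For small $c_*$, Taylor's formula and (\ref{m2}) give $R\ge(\xi^2+\eta^2)/4$ there.

For all $x$ and $|y|\le\pi$ we have
\[
R(x,y)\ge\int(1-r)\,d\N\ge cWy^2,\qquad R(0,y)\le Wy^2\av{j^2}\le CWy^2L^2 .
\]
By (\ref{sub}), $R(x,0)\le CL^2R(x,y)$. On $G\in[t,t+1]$, $u\in[1,2]$ the density of $\N/W$ is at least $c/\sqrt t$. It follows that $R(x,0)\ge cWt^{-1/2}\min(1,x^2/\D^2)$, and so
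\[
R(x,y)\ge cWL^{-3}\big[y^2+\min(1,x^2/\D^2)\big].
\]
In the far region $|y|+|x|/\D\ge c/L$, and therefore $R\ge cWL^{-5}\gg L$.

In both cases $L\ll W\le E$. By (\ref{Zb}) and (\ref{J}), the far region contributes less than any negative power of $E$ times $J_0z^{-n}e^{\beta E+W}$. The same holds for the replacement of $Z$ by $e^{\tW}$ in the near region. It also holds for the term (\ref{one}), because $tL\ll W$. In the near region (\ref{J}) and (\ref{gau}) leave a Gaussian integral equal to $2\pi$. This gives (\ref{A}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
By (\ref{A}) and (\ref{tot}),
\[
\ln(\sigma_n/\sigma_{tot})=-n\ln z+\D E+W+O(L).
\]
By Lemmas \ref{lM} and \ref{lS}, $\D E+W\asymp n/\ell\gg L$. For $\kappa\le0$ we have $\ln z\ge c\min(1,t)\gg1/\ell$, so the first term dominates. Finally $z=1+(t-\kappa)/a$ and $t\sim t_n$.
\end{proof}

This also locates the discrepancy with \cite{mst}. Their estimate $\gamma'_c\sim\ln n$ lacks the denominator of $t_n$. For $n\le E^\nu$ that denominator is of order $L$.

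\bigskip
\noindent{\bf B. A few heavy resonances: $L\ll n=O(L^2)$.}

\medskip
In this range the energy fluctuations are not Gaussian. Put
\[
F(t)=\theta\int_0^Le^{tv}dv,\qquad\Lambda=\theta E^t,\qquad
\Omega=\theta\int_1^\infty[\phi(\beta_0m)-1]\frac{dm}m ,
\]
and let $\gamma_E$ be Euler's constant.

\begin{theorem}\label{thB}
Let $L\ll n=O(L^2)$, and let $z>0$ solve $n=b\,[F'(t)+L]$. Then
\begin{equation}
\sigma_n\sim J_0\,\frac{e^{\beta_0E+\Omega-\gamma_E\Lambda}}{E\,\Gamma(\Lambda)}\;
\frac{z^{-n}e^{F(t)}}{b\sqrt{2\pi F''(t)}} .
\label{B}
\end{equation}
For $\kappa=0$ one also has
\begin{equation}
\sigma_{tot}\sim J_0\,e^{\beta_0E+\Omega-\gamma_E\theta}E^{\theta-1}/\Gamma(\theta).
\label{Btot}
\end{equation}
\end{theorem}

\begin{proof}
The function $b\,[F'+L]$ increases with $t$. It is $O(L)$ at each fixed $t<0$, and it exceeds $n$ at $t=C/L$ if $C$ is large. Hence $t\to0$, $t\le C/L$, and $\Lambda$ is bounded. With $\tau=\min(L,1/|t|)$ we have $F^{(i)}(t)\asymp\tau^{i+1}$ for $0\le i\le3$, and $n\asymp\tau^2$.

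Take $\D=1/E$ and write
\[
\zeta=\D-ix=w/E,\qquad\tlt=t+b(e^{iy}-1).
\]
Thus ${\rm Re}\,w=1$ and ${\rm Re}\,\tlt\le t$. Primes on $\tW$ and $Z$ denote derivatives in $\beta$.

Integrate (\ref{inv}) twice by parts, using $(\beta^iI_i(\beta E))'=E\beta^iI_{i-1}(\beta E)$. This replaces $JZ$ by $E^{-2}J_3\,(Z''-Z'/\beta)$, where $J_3$ is $J$ with $I_3$ in place of $I_1$. The kernel $J_3$ also obeys (\ref{J}). In the low-temperature version the result is $E^{-2}JZ''$. Here
\[
Z'=\tW'(e^{\tW}-1),\qquad Z''=\tW''(e^{\tW}-1)+\tW'^2e^{\tW}.
\]

{\it Pointwise estimates.} Fix $w$ and let $y\to0$. In (\ref{W}) use
\[
\int_1^\infty m^{\tlt-1}e^{-\zeta m}dm=\Gamma(\tlt)\zeta^{-\tlt}-1/\tlt+O(\zeta),
\]
and treat the term $\phi-1$ by dominated convergence. With $\tilde\Lambda=\theta E^{\tlt}$ this gives
\begin{equation}
\tW=F(\tlt)+\Omega-\tilde\Lambda(\gamma_E+\ln w)+o(1).
\label{pt}
\end{equation}
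In the same way $\tW'\sim-\tilde\Lambda E/w$ and $\tW''\sim\tilde\Lambda E^2/w^2$. In particular $W=F(t)+O(1)$.

{\it Domination.} In (\ref{W}) rotate the contour to $m=1+\lambda\bar\zeta/|\zeta|$, $\lambda\ge0$. On this ray $|m|\asymp1+\lambda$ and $|m^{\tlt}|\le C|m|^t$, and the argument of $\phi$ stays in the right half-plane. Hence, for $i=0,1,2$,
\[
|\tW^{(i)}|\le C|\beta-ix|^{-3/2}\int_0^\infty(1+\lambda)^{t+i-1}e^{-|\zeta|\lambda}d\lambda .
\]
For $|\zeta|\ge1$ this gives $|Z'|+|Z''|\le C|\beta-ix|^{-3}$. For $|\zeta|\le1$ it gives $|\tW^{(i)}|\le C|\zeta|^{-i-t}$ for $i=1,2$, and there $|\zeta|^{-t}\le C$. Lemma \ref{lR} with $I=[0,\tau]$ then yields, for $|\zeta|\le1$,
\begin{equation}
|Z'|+|Z''|\le CE^{2+t}|w|^{-3/2}\Big(1+e^{F(t)-c\tau\min(1,y^2\tau^2)}\Big).
\label{dom}
\end{equation}

The right side of (\ref{B}) has order $J_0e^{\beta_0E}z^{-n}E^{t-1}e^{F(t)}\tau^{-3/2}$, with $F(t)\asymp\tau\to\infty$. We may therefore discard the term (\ref{one}), the region $|\zeta|\ge1$, the region $|y|\ge1/\tau$, and the contribution of the term $1$ in (\ref{dom}). In what remains put $y=\eta/\sqrt V$, where $V=b^2F''(t)\asymp\tau^3$. By (\ref{dom}), the normalized integrand is dominated by $C|w|^{-3/2}e^{-c\eta^2}$.

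{\it The limit.} The function $\Phi(y)=F(\tlt)+\tlt L-iny$ satisfies
\[
\Phi'(0)=0,\qquad\Phi''(0)=-V-n\sim-V,\qquad\Phi'''=O(\tau^4).
\]
At fixed $\eta$, therefore, $\Phi(y)-\Phi(0)\to-\eta^2/2$.

Also $\tilde\Lambda-\Lambda\to0$. Indeed, along a subsequence either $\Lambda\to0$, and then we use $|\tilde\Lambda|\le\Lambda$, or $\tau\asymp L$, and then $(\tlt-t)L\to0$. The pointwise estimates now give
\[
e^{-iny}Z''\sim E^2\Lambda(1+\Lambda)\,w^{-2-\Lambda}\,e^{F(t)+\Omega-\gamma_E\Lambda-\eta^2/2},
\]
while $Z'$ is smaller by a factor of order $1/E$. Since
\[
\frac{\Lambda(1+\Lambda)}{2\pi i}\int e^ww^{-2-\Lambda}dw=\frac{\Lambda(1+\Lambda)}{\Gamma(2+\Lambda)}=\frac1{\Gamma(\Lambda)},
\]
the integral over $\eta$ completes the proof of (\ref{B}). The same argument at $z=1$, $t=0$, without the integral over $y$, gives (\ref{Btot}).
\end{proof}

For $\kappa<0$, Theorem \ref{thB} and (\ref{tot}) show that the slope tends to $\ln(1-\kappa/a)$ throughout this range. For $\kappa=0$ there are two consequences.

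(i) If $L\ll n\ll L^2$, then $t\sim-\sqrt{a\theta/n}$ and $|t|L\to\infty$. Both $-n\ln z$ and $F(t)$ are asymptotic to $\sqrt{\theta n/a}$, while $|t|L\ll\sqrt n$. Hence
\begin{equation}
\ln\frac{\sigma_n}{\sigma_{tot}}=-\theta L+(2+o(1))\sqrt{\theta n/a}.
\label{rise}
\end{equation}
The cross section {\it grows} across the window in which exponential decrease was predicted.

(ii) Put $\bar n=aF'(0)=a\theta L^2/2$ and $V_0=a^2F''(0)=a^2\theta L^3/3$. If $n-\bar n=O(L^{3/2})$, then $t=O(L^{-3/2})$, and expansion of (\ref{B}) in $t$ gives
\begin{equation}
\frac{\sigma_n}{\sigma_{tot}}\sim\frac{e^{-(n-\bar n)^2/2V_0}}{\sqrt{2\pi V_0}} .
\label{peak}
\end{equation}
This special case is the analogue of the Erd\H os--Tur\'an law \cite{et,sz}. The Gaussian exhausts the total probability, so $n/\bar n\to1$ in probability. The KNO function is thus a $\delta$-function.

\section{Resonance interactions}

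The virial series of \cite{mst} replaces $e^W$ by $\exp\sum_iC_iW^i=\sum_kc_kW^k$. Suppose that the series has finite order $K$, with $C_i\ge0$ and $C_1,C_K>0$. Then $\ln c_k\sim-K^{-1}k\ln k$. The upper bound is Cauchy's estimate on the circle $|W|=k^{1/K}$. The lower bound comes from a single term with $\lfloor k/K\rfloor$ factors $C_K$ and fewer than $K$ factors $C_1$.

More generally, we allow in (\ref{sig}) any weights $c_k>0$ with
\[
\ln c_k\sim-\chi\,k\ln k,\qquad\chi>0 .
\]
We also allow any decay law whose generating function $g(z,m)=\sum_jz^jp_j(m)$ has the Mueller--Regge form \cite{mue}
\begin{equation}
g(z,m)=m^{\psi(z)+o(1)},\qquad m\to\infty .
\label{psi}
\end{equation}
The Poisson law has $\psi=a(z-1)$. So does the Poisson law truncated at the kinematic limit $j\le m$.

\begin{theorem}\label{thC}
Let $\kappa\le0$, $0<\nu<1$ and $n=E^{\nu+o(1)}$. Let $z_\nu>1$ satisfy
\begin{equation}
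\kappa+\psi(z_\nu)=\frac{\chi\,\nu}{1-\nu}.
\label{znu}
\end{equation}
Assume that, for $z$ near $z_\nu$, (\ref{psi}) holds and $g$ is bounded on bounded sets of $m$. Assume also that $\psi$ is differentiable at $z_\nu$. Then
\[
-\frac1n\ln\sum_{n'\ge n}\frac{\sigma_{n'}}{\sigma_{tot}}\to\ln z_\nu .
\]
\end{theorem}

\begin{proof}
The bound (\ref{cher}) remains valid, and $\ln\sum_kc_kW^{k-1}\le W^{1/\chi+o(1)}$ as $W\to\infty$. The argument that gave (\ref{tot}) now gives $\ln\sigma_{tot}=\beta_0E+o(n)$.

Put $X=z_\nu\psi'(z_\nu)$. The function $\ln g$ is convex in $\ln z$ and vanishes at $z=1$. Hence $X\ln z_\nu\ge\psi(z_\nu)>0$.

{\it Upper bound.} Take $z$ slightly below $z_\nu$, so that $0<\kappa+\psi(z)<\chi\nu/(1-\nu)$, and take $\D=n/(EL)$. Then
\[
W\le\D^{-\kappa-\psi(z)-o(1)}\le E^{\chi\nu'}
\]
for some $\nu'<\nu$. By (\ref{cher}), $\sum_{n'\ge n}\sigma_{n'}\le z^{-n}e^{\beta_0E+o(n)}$. Now let $z\to z_\nu$.

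{\it Lower bound.} We use the tilting argument of the G\"artner--Ellis theorem. Fix $0<\delta<X$. Under the law $z_\nu^jp_j/g$ one has $j/\ln m\to X$ in probability, by the exponential Chebyshev inequality and the differentiability of $\psi$. Undoing the tilt,
\begin{equation}
\sum_{j\ge(X-\delta)\ln m}p_j(m)\ge m^{\psi(z_\nu)-(X+\delta)\ln z_\nu-o(1)} .
\label{tilt}
\end{equation}

Put $M=E/n$ and $k=\lceil n/((X-\delta)\ln M)\rceil$, and keep only the term with $k+1$ resonances. Let each of the first $k$ have $m\in[M,2M]$, $u\le1$ and $j\ge(X-\delta)\ln m$. Together they produce at least $n$ hadrons, and their energy is $O(kM)=o(E)$. By (\ref{mu}) and (\ref{tilt}), the integral of $e^{-\beta_0\e}\mu$ over these conditions is at least
\[
M^{\kappa+\psi(z_\nu)-(X+\delta)\ln z_\nu-o(1)}
\]
for each of them.

The last resonance takes the remaining four-momentum and decays arbitrarily. Its mass is $E(1-o(1))$ and its momentum is $O(k\sqrt M)$. Its kinetic energy is therefore $O(k^2M/E)=o(k)$, and its density is at least $E^{-C}e^{\beta_0\e-o(k)}$. In the low-temperature version the same bound holds for its density in energy.

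Since $\ln k/\ln M\to\nu/(1-\nu)$, equation (\ref{znu}) gives
\[
\ln c_{k+1}=-[\kappa+\psi(z_\nu)]\,k\ln M+o(n).
\]
Multiplying all the factors, we obtain
\[
\ln\sum_{n'\ge n}\sigma_{n'}\ge\beta_0E-n\,\frac{X+\delta}{X-\delta}\ln z_\nu-o(n).
\]
Now let $\delta\to0$.
\end{proof}

For the bootstrap spectrum with Poisson decays and a virial series of order $K$, the slope is
\[
\ln\Big(1+\frac{\nu}{aK(1-\nu)}\Big).
\]
Such interactions preserve the exponential form of the tail and make it flatter.

\section{Conclusion}

Solutions A and B determine $\sigma_n$ for $\ln s\ll n\ll n_{max}$. For the bootstrap spectrum the distribution rises according to (\ref{rise}), passes through the narrow peak (\ref{peak}) at $n\asymp\ln^2s$, and then falls with the slope (\ref{main}).

The scale $\ln^2s$ found in \cite{mst} thus marks the beginning of the tail. The slope increases slowly with $n$, but it stays bounded for $n\le n_{max}^\nu$ with any $\nu<1$. The exponential spectrum therefore flattens the VHM distribution over a range that grows as a power of the energy, whereas the earlier estimate gave a power of its logarithm.

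Theorem \ref{thC} settles the postponed question of the higher virial terms for nonnegative coefficients and any finite order. It also shows that the slope depends on the decay law only through $\psi$. We have not treated general infinite virial series, or the kinematic boundary $n\asymp n_{max}$. The results are asymptotic statements about the model, and we make no comparison with data.

\begin{thebibliography}{99}
\bibitem{hag} R.~Hagedorn, Nuovo Cim. Suppl. {\bf 3} (1965) 147.
\bibitem{mst} J.~Manjavidze, A.~Sissakian and H.~Torosian, {\it Dual-Resonance Model and Multiple Production}, hep-ph/0003078.
\bibitem{kno} Z.~Koba, H.~B.~Nielsen and P.~Olesen, Nucl. Phys. {\bf B40} (1972) 317.
\bibitem{rev} J.~Manjavidze and A.~Sissakian, {\it Very High Multiplicity Hadron Processes}, Phys. Rep. {\bf 346} (2001) 1, hep-ph/0105245.
\bibitem{fc} S.~Frautschi, Phys. Rev. {\bf D3} (1971) 2821; R.~D.~Carlitz, Phys. Rev. {\bf D5} (1972) 3231.
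\bibitem{lt} D.~A.~Lowe and L.~Thorlacius, {\it Hot String Soup}, hep-th/9408134.
\bibitem{et} P.~Erd\H os and P.~Tur\'an, Acta Math. Acad. Sci. Hungar. {\bf 18} (1967) 309.
\bibitem{sz} J.~Storm and D.~Zeindler, {\it The order of large random permutations with cycle weights}, arXiv:1505.04547; {\it Total variation distance and the Erd\H os--Tur\'an law for random permutations with polynomially growing cycle weights}, arXiv:1410.5406.
\bibitem{eu} N.~M.~Ercolani and D.~Ueltschi, {\it Cycle structure of random permutations with cycle weights}, arXiv:1102.4796.
\bibitem{lm} F.~Lur\c cat and P.~Mazur, Nuovo Cim. {\bf 31} (1964) 140.
\bibitem{mue} A.~H.~Mueller, Phys. Rev. {\bf D4} (1971) 150.
\end{thebibliography}

\end{document}
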